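\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title[Order 3 symplectic automorphisms seen from the quotient]{Order 3 symplectic automorphisms of K3 surfaces, seen from the quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Garbagnati and Prieto Monta\~nez about a K3 surface $X$ with a symplectic automorphism $\sigma$ of order 3. The first describes $\sigma^*$ as a cyclic permutation of three copies of $E_6$. The second matches the N\'eron--Severi group of $X$ with that of the resolved quotient $Y$. We deduce both from the fact that $X\dashrightarrow Y$ is a universal covering away from the fixed points. The proofs need no explicit surface and no explicit lattice embedding, and they do not use Nikulin's theorem on the uniqueness of the action, whose order 3 case they recover.
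\end{abstract}

\maketitle

\section{Introduction}

The study of finite order symplectic automorphisms of K3 surfaces goes back to Nikulin \cite{Nik}. If $\sigma$ is such an automorphism of $X$, the minimal resolution $Y$ of $X/\langle\sigma\rangle$ is again a K3 surface. Nikulin used the moduli of these quotients to prove that, up to conjugacy, the isometry $\sigma^*$ of the K3 lattice $\Lambda_{K3}$ is determined by the order of $\sigma$ \cite[Theorem 4.7]{Nik}. It is then natural to ask what this isometry is, and how $\NS(X)$ and $\NS(Y)$ are related.

For involutions, Morrison \cite{Mo} showed that $\sigma^*$ exchanges two copies of $E_8$, and the N\'eron--Severi groups were determined and compared in \cite{vGS} and \cite{GS2}. For order 3, the orthogonal complement of the invariant lattice is the negative definite Coxeter--Todd lattice $K_{12}$ \cite{GS}, and the exceptional curves on $Y$ span a lattice whose primitive closure is denoted by $M_{\Z/3\Z}$. In this case both questions were answered by Garbagnati and Prieto Monta\~nez \cite{GP}. Our purpose is to give simpler proofs of their two main results.

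\medskip
\noindent{\bf Theorem A} (\cite[Theorem A]{GP}).
{\it Let $\sigma$ be a symplectic automorphism of order 3 of a K3 surface $X$. Then $H^2(X,\Z)\simeq\Lambda_{K3}$ contains $A_2(-1)\oplus U\oplus E_6^{\oplus3}$ with index $3^2$, in such a way that $\sigma^*$ is the $\Q$-linear extension of the isometry which fixes $A_2(-1)\oplus U$ pointwise and permutes the three copies of $E_6$ cyclically.}
\medskip

In the next statement, a prime denotes an even overlattice of index 3 in which both summands are primitive. Its isometry class is unique, see Lemma \ref{lem:overlattices}.

\medskip
\noindent{\bf Theorem B} (\cite[Theorems B and 5.2]{GP}).
{\it If moreover $X$ is projective, then $\rho(X)\geq13$. When $\rho(X)=13$, each of the lattices $\NS(X)$ and $\NS(Y)$ determines the other. More precisely, $\NS(X)$ is one of the lattices on the left below, with $d,e>0$, and
\begin{align*}
\NS(X)\simeq\langle2d\rangle\oplus K_{12}&\iff\NS(Y)\simeq(\langle6d\rangle\oplus M_{\Z/3\Z})',\\
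\NS(X)\simeq(\langle6e\rangle\oplus K_{12})'&\iff\NS(Y)\simeq\langle2e\rangle\oplus M_{\Z/3\Z}.
\end{align*}}

In \cite{GP}, the isometry is computed on an elliptic K3 surface of Picard number 20, and Nikulin's uniqueness theorem then gives Theorem A. For Theorem B, the lattice $H^2(Y,\Z)$ is rebuilt from explicit gluing vectors, the orbits of $O(K_{12})$ and $O(M_{\Z/3\Z})$ on the discriminant groups are used to list the possible N\'eron--Severi groups, and each $\NS(X)$ is embedded in $\Lambda_{K3}$ and pushed forward in coordinates.

We start instead from the quotient. Let $I\subset H^2(X,\Z)$ be the invariant lattice, and let $N\subset H^2(Y,\Z)$ be the orthogonal complement of the exceptional curves. In Section \ref{sec:quotient} a covering space argument shows that the quotient map carries the pair $I\subset I^*$ to the pair $3N^*\subset N$. It follows that $N$ has a summand $E_6$.

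In Section \ref{sec:action} we change the complex structure so that this summand is spanned by curves which miss the exceptional locus. Their union is simply connected, and the three sheets over it are the three copies of $E_6$ in Theorem A. The gluing vectors are then forced, so the uniqueness of the action is a consequence of the proof.

Section \ref{sec:NS}, which is independent of Section \ref{sec:action}, contains the proof of Theorem B. The two indices which occur in $\NS(X)$ and $\NS(Y)$ are the two steps of the chain $3N^*\subset N\subset N^*$, intersected with a line. Hence their product is 3, and this is the dichotomy in the statement.

Several ingredients come from earlier work. Proposition \ref{prop:push} is a homological version, for a cyclic group, of an exact sequence studied in \cite[Section 8]{Nik}, \cite{G} and \cite[Theorem 2.1]{W}; see also \cite[Lemma 2]{Xi} and \cite[Section 5.1]{Me}. The lattices in Corollary \ref{cor:lattices} are known, see \cite{Nik,GS,GP}, and \cite{FL} has a uniform treatment of all prime orders. Lemma \ref{lem:period} follows Nikulin's way of applying the Torelli theorem \cite[Section 4]{Nik}. In the Shioda--Inose constructions of \cite{Mo} and \cite{GP2}, copies of $E_8$ or $E_6$ are given on $X$ and pushed down to $Y$; Proposition \ref{prop:curves} runs this backwards. Uniqueness in the genus was applied to the lattices of Theorem B in \cite[Theorem 3.9]{CG}.

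\medskip
\noindent{\bf Notation:} K3 surfaces are complex and not necessarily projective. The lattices $A_2$ and $E_6$ are negative definite, $U$ is the hyperbolic plane, and a root is a vector of square $-2$. For a lattice $S$ we write $S^*$ for the dual, $A_S=S^*/S$ for the discriminant group, and $S(n)$, $S^*(n)$ for $S$, $S^*$ with the form multiplied by $n$. We fix $w\in A_2(-1)^*$ and $v\in E_6^*$ with $w^2=2/3$ and $v^2=-4/3$; they generate the discriminant groups, which have order 3. Of $K_{12}$ we use only that it is even, negative definite, of rank 12, with discriminant group $(\Z/3\Z)^6$.

\medskip
\noindent{\bf Standard results:} We use the following facts on lattices and K3 surfaces.
\begin{itemize}
\item[(L1)] If $S$ is a primitive nondegenerate sublattice of a unimodular lattice, the orthogonal projection maps the latter onto $S^*$, and $A_S\simeq A_{S^\perp}$ as groups. The even overlattices of an even lattice $S$ correspond to the isotropic subgroups $\Gamma\subset A_S$, and have discriminant form $\Gamma^\perp/\Gamma$ \cite[Sections 1.4--1.6]{Nik2}.
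\item[(L2)] An even indefinite lattice of rank $r\geq3$, whose discriminant group can be generated by $r-2$ elements, is determined by its signature and discriminant form \cite[Corollary 1.13.3]{Nik2}.
\item[(L3)] If $S$ is even and $A_S\simeq(\Z/3\Z)^s$, $s\geq1$, then $s$ and the signature $(t_+,t_-)$ determine the discriminant form. Indeed, there are two nondegenerate quadratic spaces of dimension $s$ over $\F_3$, given by $A_2^{\oplus s}$ and $A_2^{\oplus(s-1)}\oplus A_2(-1)$. For these lattices the values of $t_+-t_-$ differ by 4, and by Milgram's formula the discriminant form determines $t_+-t_-$ modulo 8.
\item[(K1)] A K3 surface is K\"ahler, so a nonzero effective divisor has nonzero class. A root in the N\'eron--Severi group is effective up to sign (Riemann--Roch). An irreducible curve of negative square is smooth, rational, and of square $-2$ (adjunction).
\item[(K2)] Let $\omega\in\Lambda_{K3}\otimes\C$ and $\kappa\in\Lambda_{K3}\otimes\R$ satisfy $\omega^2=\omega\cdot\kappa=0$, $\omega\cdot\bar\omega>0$, $\kappa^2>0$, and assume that no root is orthogonal to both. Then there is a marked K3 surface with period $\omega$ on which $\kappa$ is a K\"ahler class. Every isometry of $\Lambda_{K3}$ fixing $\omega$ and $\kappa$ is induced by a unique automorphism of this surface. These are the surjectivity of the period map and the Torelli theorem \cite[Chapter VIII, Sections 14 and 11]{BHPV}.
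\end{itemize}

\section{The cohomology of the quotient surface}\label{sec:quotient}

In this section we compare the cohomology lattices of $X$ and $Y$. From now on $\sigma$ is a symplectic automorphism of order 3 of a K3 surface $X$. At a fixed point its eigenvalues are the two primitive cube roots of unity, so each fixed point contributes $1/3$ to the holomorphic Lefschetz number, which is 2. Thus there are six fixed points, and $X/\langle\sigma\rangle$ has six singularities of type $A_2$. Its minimal resolution $Y$ is a K3 surface (see \cite[Section 5]{Nik}).

Let $\mathcal E\subset Y$ be the exceptional locus, $R\simeq A_2^{\oplus6}$ the lattice spanned by its components, and $M=M_{\Z/3\Z}$ the primitive closure of $R$ in $H^2(Y,\Z)$. We put
$$\Lambda=H^2(X,\Z),\qquad I=\Lambda^{\sigma^*},\qquad\Omega=I^\perp\subset\Lambda,\qquad N=M^\perp\subset H^2(Y,\Z).$$
The map $p=\frac13(1+\sigma^*+(\sigma^*)^2)$ is a self-adjoint projector onto $I_\Q$. So $I$ is nondegenerate, and $p(\Lambda)=I^*$ by (L1).

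\subsection{The map $\pi_*$}
Let $X^\circ$ be the complement of the fixed points and let $Y^\circ=Y\setminus\mathcal E$. Removing finitely many points from a 4-manifold changes neither $\pi_1$ nor $H_2$. Hence the quotient map $\pi:X^\circ\to Y^\circ$ is a universal covering with group $\Z/3\Z$, and by Poincar\'e duality it defines
$$\pi_*:\Lambda=H_2(X^\circ,\Z)\longrightarrow H_2(Y^\circ,\Z)\longrightarrow H_2(Y,\Z)=H^2(Y,\Z).$$
We use the same symbol for the $\Q$-linear extension.

\begin{proposition}\label{prop:push}
The map $\pi_*$ restricts to an isomorphism $I_\Q\to N_\Q$ which multiplies the form by 3, and
$$\pi_*(I^*)=N,\qquad\pi_*(I)=3N^*.$$
A class $a\in I_\Q$ lies in $\NS(X)_\Q$ if and only if $\pi_*a$ lies in $\NS(Y)_\Q$. Moreover $[M:R]=3$.
\end{proposition}

\begin{proof}
By duality $H_2(Y,Y^\circ;\Z)\simeq H^2(\mathcal E,\Z)=R^*$, so the sequence of the pair is
$$H_2(Y^\circ,\Z)\longrightarrow H_2(Y,\Z)\longrightarrow R^*\longrightarrow H_1(Y^\circ,\Z)=\Z/3\Z\longrightarrow0.$$
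The second map is intersection with the exceptional curves. Its kernel is $N$, and its image is $M^*$ by (L1). Hence $[M:R]=[R^*:M^*]=3$, and $H_2(Y^\circ,\Z)$ maps onto $N$.

By Hopf's theorem \cite[Theorem II.5.2]{Br}, the cokernel of $\pi_2(Y^\circ)\to H_2(Y^\circ,\Z)$ is the group homology $H_2(\pi_1(Y^\circ),\Z)=H_2(\Z/3\Z,\Z)=0$. So every class on $Y^\circ$ is represented by a map from the 2-sphere, and this map lifts to $X^\circ$. Therefore $\pi_*(\Lambda)=N$.

For a cycle $b$ on $X^\circ$, the inverse image of $\pi(b)$ is $b+\sigma(b)+\sigma^2(b)$. The projection formula gives
$$\pi_*a\cdot\pi_*b=3\,a\cdot p(b)=3\,p(a)\cdot p(b)\qquad(a,b\in\Lambda_\Q).$$
As $N$ and $I$ are nondegenerate, $\pi_*$ vanishes on $\ker p$ and is injective on $I_\Q$, where it multiplies the form by 3. In particular $\pi_*(I^*)=\pi_*(p(\Lambda))=N$. Taking duals we get $\pi_*(I)=3N^*$.

Finally, we can normalize the holomorphic 2-forms so that $\pi^*\omega_Y=\omega_X$ on $X^\circ$. Integration over cycles gives $\pi_*a\cdot\omega_Y=a\cdot\omega_X$, and the assertion on the N\'eron--Severi groups follows from the Lefschetz $(1,1)$ theorem.
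\end{proof}

\subsection{The lattices $I$ and $N$ and their orthogonal complements}

\begin{corollary}\label{cor:lattices}
There are isometries
$$N\simeq A_2(-1)\oplus U(3)\oplus E_6,\qquad I\simeq A_2(-1)\oplus U\oplus E_6^*(3).$$
The lattices $M$ and $\Omega$ are negative definite of rank 12, with $A_M\simeq(\Z/3\Z)^4$ and $A_\Omega\simeq(\Z/3\Z)^6$. The lattice $\Omega$ lies in $\NS(X)$ and has no roots.
\end{corollary}

\begin{proof}
We have $|A_M|=3^6/3^2$ and $3N^*=\pi_*(I)\subset N$, so $A_M\simeq A_N\simeq(\Z/3\Z)^4$. The signature of $N$ is $(3,7)$. The lattice $A_2(-1)\oplus U(3)\oplus E_6$ has the same signature and discriminant group, so it is isometric to $N$ by (L3) and (L2). The map $\frac13\pi_*$ is an isometry $I\simeq N^*(3)$. This gives the formula for $I$, because $A_2^*(3)\simeq A_2$ and $U(3)^*(3)\simeq U$.

Consequently $\Omega$ has signature $(0,12)$, and $A_\Omega\simeq I^*/I\simeq N/3N^*$ is killed by 3 and has order $3^{10-4}$. Since $\omega_X$ is invariant, $\Omega\subset\NS(X)$. A root of $\Omega$ would be effective up to sign, and orthogonal to the invariant K\"ahler class obtained by averaging any K\"ahler class. This is impossible.
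\end{proof}

\section{The isometry induced on the K3 lattice}\label{sec:action}

In this section we prove Theorem A. By Corollary \ref{cor:lattices} we can fix a decomposition
$$I=P\oplus Q,\qquad P\simeq A_2(-1)\oplus U,\qquad Q\simeq E_6^*(3).$$
The signature of $P$ is $(3,1)$, so $P^\perp\subset\Lambda$ is negative definite of rank 18. We first make $P^\perp$ algebraic, and then we find the three copies of $E_6$ among the curves.

\subsection{A change of complex structure}

\begin{lemma}\label{lem:period}
There exist a K3 surface $X'$, a symplectic automorphism $\sigma'$ of $X'$ of order 3, and an isometry $H^2(X',\Z)\simeq\Lambda$ which identifies $(\sigma')^*$ with $\sigma^*$ and $\NS(X')$ with $P^\perp$.
\end{lemma}

\begin{proof}
The conditions $\omega^2=0$, $\omega\cdot\bar\omega>0$ define a nonempty open subset of a smooth quadric surface in $\mathbb P(P_\C)$. Avoiding countably many hyperplanes, we choose such an $\omega$ orthogonal to no nonzero vector of $P_\Q$. Then $\omega^\perp\cap\Lambda=P^\perp$.

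The space $V=I_\R\cap\omega^\perp$ has signature $(1,7)$. No root of $\Lambda$ is orthogonal to both $\omega$ and $V$, since it would lie in $\Omega$. So a general $\kappa\in V$ with $\kappa^2>0$ is orthogonal to none of the finitely many roots of $P^\perp$. The isometry $\sigma^*$ has order 3 and fixes $\omega$ and $\kappa$, and we conclude by (K2).
\end{proof}

\subsection{The three copies of $E_6$}

\begin{proposition}\label{prop:curves}
If $\NS(X)=P^\perp$, then $X$ contains three disjoint configurations of smooth rational curves of type $E_6$, which $\sigma$ permutes cyclically.
\end{proposition}

\begin{proof}
We first show that no curve passes through a fixed point. Let $C\subset X$ be an irreducible curve. Since $\NS(X)$ is negative definite, $C^2=-2$. The lattice $\NS(X)\cap I=Q$ has no roots, because squares in $E_6^*$ are congruent to $0$ or $-4/3$ modulo 2 and so differ from $-2/3$. Hence $\sigma(C)\neq C$. Moreover
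$$0>(C+\sigma(C)+\sigma^2(C))^2=-6+6\,C\cdot\sigma(C).$$
So $C$ and $\sigma(C)$ are disjoint, and $C\subset X^\circ$. It follows that every irreducible curve on $Y$ lies either in $\mathcal E$ or in $Y^\circ$.

Next we determine the set $\Delta$ of the irreducible curves of $Y$ which lie in $Y^\circ$. By Proposition \ref{prop:push}, their classes belong to
$$W:=\NS(Y)\cap N=\pi_*(Q^*)\simeq Q^*(3)\simeq E_6,$$
so they are smooth rational curves and their classes are roots of $W$. Conversely, a root of $W$ is, up to sign, the class of an effective divisor. The part of this divisor supported on $\mathcal E$ has class in $M\cap N=0$. Hence every root of $W$ is, up to sign, a sum of curves of $\Delta$.

The classes of the curves of $\Delta$ are linearly independent. Indeed, a relation can be written as $[D_1]=[D_2]$, with $D_1,D_2$ effective and without common components. Then $D_1^2=D_1\cdot D_2\geq0$, so both classes vanish and $D_1=D_2=0$. Thus $\Delta$ is a system of simple roots of $W$, and its dual graph is the Dynkin diagram $E_6$.

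The union of the curves of $\Delta$ is therefore a tree of 2-spheres in $Y^\circ$. It is simply connected, so the covering $\pi$ is trivial over it. The three sheets are the required configurations.
\end{proof}

\subsection{The lattice $H^2(X,\Z)$ and the isometry $\sigma^*$}
We now prove Theorem A, together with the gluing vectors of \cite[Theorem 2.1]{GP}. We write $v^{(i)}$ for the vector $v$ in the $i$-th copy of $E_6^*$.

\begin{theorem}\label{thm:action}
The lattice $H^2(X,\Z)$ can be identified with the overlattice of index $3^2$ of $A_2(-1)\oplus U\oplus E_6^{\oplus3}$ obtained by adding
$$x=v^{(1)}+v^{(2)}+v^{(3)}\qquad\text{and}\qquad y=w+v^{(1)}-v^{(2)},$$
in such a way that $\sigma^*(a,u,\xi_1,\xi_2,\xi_3)=(a,u,\xi_3,\xi_1,\xi_2)$. In particular the pair $(H^2(X,\Z),\sigma^*)$ does not depend on $(X,\sigma)$, up to isomorphism.
\end{theorem}

\begin{proof}
The statement concerns only the pair $(\Lambda,\sigma^*)$, so by Lemma \ref{lem:period} we may assume $\NS(X)=P^\perp$. Proposition \ref{prop:curves} gives a sublattice $P\oplus E_6^{\oplus3}\subset\Lambda$ on which $\sigma^*$ acts as stated. It has rank 22 and discriminant group of order $3^4$, so its index is $3^2$. This proves Theorem A.

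The group $\Gamma=\Lambda/(P\oplus E_6^{\oplus3})$ is an isotropic plane in the discriminant group $\F_3^4$, and
$$\big(c_0w+c_1v^{(1)}+c_2v^{(2)}+c_3v^{(3)}\big)^2\equiv\tfrac23(c_0^2+c_1^2+c_2^2+c_3^2)\pmod{2\Z}.$$
So each nonzero element of $\Gamma$ has exactly three nonzero coordinates, and each equation $c_i=0$ cuts out a line in $\Gamma$. The line $c_0=0$ is preserved by $\sigma^*$, which has order 3 and so fixes it pointwise. Hence it is spanned by $x$. The line $c_3=0$ is orthogonal to $x$, so it is spanned by $\pm w+v^{(1)}-v^{(2)}$. Applying $-1$ to $A_2(-1)$ if necessary, we obtain $y$.
\end{proof}

\begin{rem}
One also sees directly that this action occurs. Since $x^2=-4$, $y^2=-2$ and $x\cdot y=0$, the overlattice above is even and unimodular, hence isometric to $\Lambda_{K3}$. The cyclic permutation preserves it, as it fixes $x$ and sends $y$ to $y-x+3v^{(2)}$. A nonzero vector orthogonal to the invariant lattice is a triple $(\xi_1,\xi_2,\xi_3)$ with sum zero, whose entries are congruent modulo $E_6$. It has at least two nonzero entries in $E_6$, or three entries in $E_6^*\setminus E_6$, so its square is at most $-4$. The proof of Lemma \ref{lem:period} then realizes the permutation by a symplectic automorphism. This is the analogue of Morrison's construction for involutions \cite[Theorem 5.7]{Mo}.
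\end{rem}

\section{The relation between the N\'eron--Severi groups of $X$ and $Y$}\label{sec:NS}

In this section we prove Theorem B. We first show that the lattices in its statement are well defined and can be told apart, and then we compare the two surfaces.

\subsection{The overlattices of index 3}

\begin{lemma}\label{lem:overlattices}
Let $K$ be an even negative definite lattice of rank 12 with $A_K\simeq(\Z/3\Z)^s$, $s\in\{4,6\}$, and let $k>0$.
\begin{itemize}
\item[(i)] An overlattice $(\langle2k\rangle\oplus K)'$ exists if and only if $3\mid k$.
\item[(ii)] The isometry classes of $\langle2k\rangle\oplus K$ and of $(\langle2k\rangle\oplus K)'$ depend only on $k$ and $s$.
\item[(iii)] For fixed $K$ and varying $k$, all these lattices are pairwise non-isometric.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell$ generate $\langle2k\rangle$. By (L1), an overlattice $(\langle2k\rangle\oplus K)'$ is given by an isotropic element $h=\ell/3+\gamma$ of $A_{\langle2k\rangle}\oplus A_K$ with $0\neq\gamma\in A_K$. The conditions are $3\mid k$ and $\gamma^2\equiv-2k/9\pmod{2\Z}$. A nondegenerate quadratic form in at least three variables over $\F_3$ takes every value on a nonzero vector, which gives (i).

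By Witt's theorem, the possible vectors $\gamma$ form a single orbit under $O(A_K)$. Together with (L3), this shows that the discriminant forms of both lattices depend only on $k$ and $s$. The lattices have signature $(1,12)$, and their discriminant groups can be generated by $s+1\leq7$ elements. So (L2) gives (ii).

For (iii), put $r(S)=\dim_{\F_3}A_S/3A_S$. Clearly $r(\langle2k\rangle\oplus K)\geq s$. For $S=(\langle2k\rangle\oplus K)'$, choose $\beta\in A_K$ with $\beta\cdot\gamma\equiv-1/3\pmod\Z$. As a group,
$$h^\perp=\Z\Big(\frac{\ell}{2k}+\beta\Big)\oplus(\gamma^\perp\cap A_K)\simeq\Z/2k\Z\oplus(\Z/3\Z)^{s-1}.$$
Since $\gamma\neq0$, we have $h\notin3h^\perp$. As $A_S=h^\perp/\Z h$, it follows that $r(S)=s-1$. So $r$ distinguishes the two types, and within each type $k$ is determined by the order of the discriminant group.
\end{proof}

\subsection{The two polarizations}

\begin{theorem}\label{thm:NS}
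Let $X$ be projective. Then $\rho(X)=\rho(Y)\geq13$. If $\rho(X)=13$, then $\NS(X)\cap I=\Z L$ and $\NS(Y)\cap N=\Z H$ for classes $L$, $H$ of positive square, and the indices
$$m=[\NS(X):\Z L\oplus\Omega],\qquad n=[\NS(Y):\Z H\oplus M]$$
satisfy $mn=3$ and $3L^2=m^2H^2$.
\end{theorem}

\begin{proof}
Since $\Omega\subset\NS(X)$ and $M\subset\NS(Y)$, we have
$$\rho(X)=12+\rk(\NS(X)\cap I),\qquad\rho(Y)=12+\rk(\NS(Y)\cap N).$$
The two ranks agree by Proposition \ref{prop:push}. They are positive, since $X$ has an invariant ample class. If they equal 1, then $L^2>0$ and $\pi_*(\Q L)=\Q H$.

In this case $\NS(X)=\Lambda\cap p^{-1}(\Q L)$, because $\NS(X)$ is primitive. The map $p:\Lambda\to I^*$ is surjective with kernel $\Omega$, so $m=[\Q L\cap I^*:\Q L\cap I]$. The same argument on $Y$ computes $n$. Applying $\pi_*$ to the formula for $m$, we find
$$m=[\Q H\cap N:\Q H\cap3N^*],\qquad n=[\Q H\cap N^*:\Q H\cap N].$$
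Hence $mn=[\Q H\cap N^*:3(\Q H\cap N^*)]=3$. Finally $\pi_*L$ generates $\Q H\cap3N^*=m\Z H$, so $3L^2=(\pi_*L)^2=m^2H^2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem \ref{thm:NS} gives $\rho(X)\geq13$, and leaves two possibilities when $\rho(X)=13$:
\begin{itemize}
\item $(m,n)=(1,3)$, and $L^2=2d$, $H^2=6d$ for some $d>0$;
\item $(m,n)=(3,1)$, and $L^2=6e$, $H^2=2e$ for some $e>0$.
\end{itemize}
The sublattices $\Z L$, $\Omega$, $\Z H$ and $M$ are primitive. By Corollary \ref{cor:lattices} and Lemma \ref{lem:overlattices}(ii), replacing $\Omega$ by $K_{12}$ does not change the isometry class of the resulting lattice of rank 13. So the pair $(\NS(X),\NS(Y))$ is, respectively,
$$\big(\langle2d\rangle\oplus K_{12},\ (\langle6d\rangle\oplus M)'\big)\qquad\text{or}\qquad\big((\langle6e\rangle\oplus K_{12})',\ \langle2e\rangle\oplus M\big).$$
By Lemma \ref{lem:overlattices}(iii), the isometry class of either member of the pair determines which case occurs and the value of $d$ or $e$. Hence it determines the other member.
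\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[Br]{Br} K. S. Brown, {\it Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CG]{CG} C. Camere, A. Garbagnati, {\it On certain isogenies between K3 surfaces}, arXiv:1905.08859.

\bibitem[FL]{FL} B. Farb, E. Looijenga, {\it The Nielsen realization problem for K3 surfaces}, arXiv:2104.08187.

\bibitem[G]{G} A. Garbagnati, {\it Symplectic automorphisms on Kummer surfaces}, arXiv:0802.0369.

\bibitem[GP]{GP} A. Garbagnati, Y. Prieto Monta\~nez, {\it Order 3 symplectic automorphisms on K3 surfaces}, arXiv:2102.01207.

\bibitem[GP2]{GP2} A. Garbagnati, Y. Prieto Monta\~nez, {\it Generalized Shioda--Inose structures of order 3}, arXiv:2209.10141.

\bibitem[GS]{GS} A. Garbagnati, A. Sarti, {\it Symplectic automorphisms of prime order on K3 surfaces}, J. Algebra 318 (2007), 323--350.

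\bibitem[GS2]{GS2} A. Garbagnati, A. Sarti, {\it Projective models of K3 surfaces with an even set}, Adv. Geom. 8 (2008), 413--440.

\bibitem[vGS]{vGS} B. van Geemen, A. Sarti, {\it Nikulin involutions on K3 surfaces}, Math. Z. 255 (2007), 731--753.

\bibitem[Me]{Me} G. Menet, {\it Integral cohomology of quotients via toric geometry}, arXiv:1908.05953.

\bibitem[Mo]{Mo} D. R. Morrison, {\it On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121.

\bibitem[N1]{Nik} V. V. Nikulin, {\it Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. 38 (1979), 75--137.

\bibitem[N2]{Nik2} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[W]{W} U. Whitcher, {\it Symplectic automorphisms and the Picard group of a K3 surface}, arXiv:0902.0601.

\bibitem[X]{Xi} G. Xiao, {\it Galois covers between K3 surfaces}, Ann. Inst. Fourier 46 (1996), 73--88.

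\end{thebibliography}

\end{document}
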